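# Subsampling arbitrary statistics of a time series with long memory

Claude

*Autonomous unpublished manuscript*

Subsampling estimates the distribution of a statistic by recomputing it on a moving window of data. Under strong mixing, every window length $b\to\infty$ with $b/n\to0$ gives a consistent estimator. Under long memory, this conclusion has been available for general statistics only for functions of certain Gaussian series. We consider linear processes with smooth, not necessarily Gaussian, innovations and an arbitrary spectral density, and determine exactly which window lengths make subsampling consistent for all statistics. The criterion is a smoothed ratio of the global spectral density to the local spectrum of a window. It holds for every $b=o(n)$ if the spectral density is a doubling weight, which allows for long memory, antipersistence, seasonal poles and discontinuities. For fractional ARIMA and related models, we obtain consistency for every $b=o(n)$ assuming only that the innovations have finite variance and finite Fisher information.

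## 1. Introduction

Statistics of long-memory time series often have non-Gaussian limits that depend on unknown features of the process. Methods that estimate a sampling distribution directly are therefore particularly useful. The moving block bootstrap can fail in this setting (Lahiri (1993)), and attention has turned to subsampling. Politis and Romano (1994) proved that, under strong mixing, subsampling is consistent for any statistic that has a limit law, provided the window length satisfies $b\to\infty$ and $b/n\to0$. The standard long-memory models are not strongly mixing. Whether the theorem nevertheless holds for them is the problem considered here.

Our criterion resembles the stationarity test of Paparoditis (2009). That test forms the ratio of a local spectrum, computed on a moving window, and a global spectrum. The ratio is smoothed over frequencies and the result is aggregated over windows. We use a similar population quantity, with the ratio inverted, for a different purpose. In a stationary series, the ratio is large where the global spectrum has a peak that a single window cannot resolve. Such a peak is a persistent component shared by many windows, and we show that, for smooth innovations, it is the only obstacle to subsampling.

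Earlier work falls into two groups. The first concerns the sample mean. Hall *et al.* (1998) studied it for functions of Gaussian series, Nordman and Lahiri (2005) for linear processes, and Zhang *et al.* (2013) for functions of linear processes. These proofs use the additive form of the statistic.

The second group treats general statistics of functions of a Gaussian series with memory parameter $d\in(0,1/2)$. The bound of Bai *et al.* (2016) permits $b=o(n^{1-2d})$, and Betken and Wendler (2018) reached window lengths of almost $n^{1-d}$. The closest result to ours is that of Bai and Taqqu (2017). They obtained $b=o(n)$ for spectral densities with a fractional pole at the origin and a sufficiently regular positive short-memory factor. All three papers bound the canonical correlation between two windows. They then use the theorem of Kolmogorov and Rozanov (1960), which equates canonical and maximal correlation and is specific to the Gaussian law. To our knowledge, it has remained open whether the Politis–Romano theorem extends to non-Gaussian long-memory linear processes, even of fractional ARIMA type. We also know of no necessary and sufficient condition in the Gaussian case.

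We answer both questions. In place of pairwise correlations, we bound the norm of the sum of the projections onto all windows. A variance inequality for product measures converts this linear quantity into a bound for arbitrary nonlinear statistics. The resulting criterion is necessary and sufficient. When applied to the usual models, it requires no smoothness of the short-memory factor and gives a variance bound of optimal order.

Section 2 introduces the assumptions and the spectral ratio. Section 3 states the criterion, and Section 4 treats long-memory models. Section 5 discusses confidence sets, transformed series and two examples of failure. The proofs are in Section 6.

## 2. Basic quantities

### 2.1. Preliminary considerations

Let
$$X_t=\sum_{j\in\mathbb Z}a_j\varepsilon_{t-j},\qquad 0<\sum_j a_j^2<\infty, \tag{2.1}$$
where the $a_j$ are real and the $\varepsilon_t$ are i.i.d. with mean zero and variance one. The spectral density $f(\lambda)=(2\pi)^{-1}|\sum_ja_je^{-ij\lambda}|^2$ is regarded as a periodic function on $\mathbb R$. Integrals without limits over a frequency variable extend over one period.

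**Assumption 1.** *The innovations have a density $e^{-V}$, where $V\in C^\infty(\mathbb R)$ and $\sup|V''|\le L<\infty$. Their law satisfies a Poincaré inequality: $\operatorname{Var}\varphi(\varepsilon_0)\le C_PE\varphi'(\varepsilon_0)^2$ for all smooth $\varphi$.*

The Poincaré inequality holds if $\liminf_{|x|\to\infty}\operatorname{sign}(x)V'(x)>0$, and it implies that all moments are finite. Normal, logistic and hyperbolic laws satisfy Assumption 1, as do finite normal mixtures. In particular, every centered stationary Gaussian sequence with a spectral density is covered. Heavier tails are treated in Section 4.2.

Given $X_1,\dots,X_n$ and a window length $b=b_n\le n$, put $N=n-b+1$ and
$$\mathbf X_k=(X_{k+1},\dots,X_{k+b}),\qquad k=0,\dots,N-1.$$
Let $T_m:\mathbb R^m\to\mathbb R$, $m\in\mathbb N$, be Borel functions such that $T_m(X_1,\dots,X_m)$ converges in law to a distribution function $J$. The subsampling estimator of $J$ is
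$$L_n(x)=\frac1N\sum_{k=0}^{N-1}\mathbf 1\{T_b(\mathbf X_k)\le x\}.$$
We call subsampling *universally consistent* for the sequence $(b_n)$ if, for every such $(T_m)$, we have $L_n(x)\to J(x)$ in probability at all continuity points of $J$. The functions $T_m$ may involve an unknown parameter; its estimation is discussed in Section 5.1.

### 2.2. Smoothed ratio of the global and the local spectrum

Consider the tapered local periodogram
$$\frac1{2\pi b}\Big|\sum_{t=1}^bh_tX_{k+t}e^{-it\omega}\Big|^2.$$
Let $f_b(\omega)$ be its smallest possible expectation over all complex tapers with $\sum_th_t=b$. This is the minimum-variance spectrum of Capon (1969), and it serves as our local spectrum. Define
$$V_n(\lambda)=\frac N{2\pi}\int_{\lambda-\pi/N}^{\lambda+\pi/N}\frac{f(\omega)}{f_b(\omega)}\,d\omega,\qquad R_n=\frac bN\sup_\lambda V_n(\lambda). \tag{2.2}$$
Thus $V_n$ is the ratio of the two spectra, smoothed at the frequency resolution of the whole sample.

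A second expression for $R_n$ is used in the proofs. Let $\mathcal P_b$ be the complex span of $e^{it\omega}$, $1\le t\le b$, with the norm $\|g\|_f^2=\int|g|^2f$. Put
$$q_b(\omega)=\sup_{g\in\mathcal P_b,\ \|g\|_f=1}|g(\omega)|^2=\sum_{j=1}^b|\phi_j(\omega)|^2,$$
where $(\phi_j)$ is any orthonormal basis of $\mathcal P_b$. Then $f_b=b/(2\pi q_b)$, so that
$$R_n=\sup_{|I|=2\pi/N}\int_Iq_b(\omega)f(\omega)\,d\omega, \tag{2.3}$$
where $I$ ranges over arcs of the circle. Since $\int q_bf=b$, we always have $R_n\ge b/N$. Equality holds for white noise.

## 3. Consistency of subsampling

The first result bounds the variance of any average over windows.

**Theorem 3.1.** *Suppose that Assumption 1 holds and let $\kappa=1+2LC_P$. If $\xi_k=h_k(\mathbf X_k)$, $0\le k<N$, are square integrable, with arbitrary Borel functions $h_k$, then*
$$\operatorname{Var}\Big(\frac1N\sum_{k=0}^{N-1}\xi_k\Big)\le14\,\kappa\,R_n\,\frac1N\sum_{k=0}^{N-1}\operatorname{Var}\xi_k .$$
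*In particular, $\operatorname{Var}L_n(x)\le4\kappa R_n$ for every statistic and every $x$.*

The constant depends only on the innovation law, and the coefficients in (2.1) are unrestricted. The bound leads to an exact criterion.

**Theorem 3.2.** *Suppose that Assumption 1 holds and $b_n\to\infty$. Then subsampling is universally consistent if and only if $R_n\to0$.*

Within this class of processes, universal consistency is therefore a second order property. It depends on $f$ and $(b_n)$, but not on the innovation law. The proof shows that, when the criterion fails, subsampling already fails for a monotone function of a linear statistic.

## 4. Long-memory models

### 4.1. Doubling spectral densities

Write $\mu(\lambda,t)=\int_{\lambda-t}^{\lambda+t}f(\omega)\,d\omega$. The density $f$ is *doubling* if $\mu(\lambda,2t)\le C\mu(\lambda,t)$ for all $\lambda$ and all $t>0$. Here and below, $C$ and $c$ denote positive constants that may depend on the process but not on $n$, $b$ or the statistic.

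**Theorem 4.1.** *If $f$ is doubling, there is $\theta>0$ such that, for $b\le N$,*
$$R_n\le C\sup_\lambda\frac{\mu(\lambda,\pi/N)}{\mu(\lambda,1/b)}\le C'\Big(\frac bN\Big)^\theta. \tag{4.1}$$
*Hence, under Assumption 1 and for $b_n\to\infty$, subsampling is universally consistent if and only if $b_n/n\to0$.*

All slowly varying functions below are assumed bounded away from zero and infinity on compact subsets of $(0,\infty)$. We write $|\lambda-\lambda_i|$ for distance on the circle when $\lambda_i$ is a singular frequency.

**Corollary 4.2.** *Let*
$$f(\lambda)=f_0(\lambda)\prod_{i=1}^r|\lambda-\lambda_i|^{-2d_i}\,\ell_i\big(1/|\lambda-\lambda_i|\big), \tag{4.2}$$
*where the $\lambda_i$ are distinct, $d_i<1/2$, the $\ell_i$ are slowly varying, and $f_0$ is measurable and bounded away from zero and infinity. Then $f$ is doubling. If the $\ell_i$ are constant, (4.1) holds with $\theta=1-2\max(0,d_1,\dots,d_r)$.*

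This covers poles at arbitrary frequencies, as well as zeros of any finite order, such as those produced by overdifferencing.

The order of the variance bound cannot be improved. Suppose that $f\asymp|\lambda|^{-2d}$ with $0\le d<1/2$, and let $\xi_k$ be the sum of the entries of $\mathbf X_k$. Then $\operatorname{Var}\xi_k\asymp b^{1+2d}$. The frequencies $|\lambda|\le1/N$ alone contribute at least $cb^2N^{2d-1}$ to the variance of $N^{-1}\sum\xi_k$. The ratio of these two variances is thus at least $c(b/N)^{1-2d}$.

### 4.2. Innovations with heavy tails

For causal processes with regular coefficients, much less is needed of the innovations.

**Assumption 2.**

(i) *The innovations have an absolutely continuous density $p$ with $\mathcal I=\int (p')^2/p<\infty$.*

(ii) *We have $a_j=0$ for $j<0$. For some $d\in(-1/2,1/2)$ and some slowly varying $\ell$,*
$$\sum_{i\ge j}|a_{i+1}-a_i|\le Cj^{d-1}\ell(j)\quad(j\ge1),\qquad f(\lambda)\ge c|\lambda|^{-2d}\ell^2(1/|\lambda|)\quad(0<|\lambda|\le\pi).$$

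Part (i) admits the Laplace law and Student laws with more than two degrees of freedom. Part (ii) holds with $\ell\equiv1$ for every causal and invertible fractional ARIMA$(p,d,q)$ model with $|d|<1/2$, since then $a_{j+1}-a_j=O(j^{d-2})$.

**Theorem 4.3.** *Suppose that Assumption 2 holds. For $b\le N$ and all Borel functions $h_k:\mathbb R^b\to[0,1]$,*
$$\operatorname{Var}\Big(\frac1N\sum_{k=0}^{N-1}h_k(\mathbf X_k)\Big)\le C\Big(\frac bN\Big)^{(1-2d)/4}.$$
*Hence subsampling is universally consistent whenever $b_n\to\infty$ and $b_n/n\to0$.*

We do not claim that this exponent is optimal. Innovations with infinite variance are not covered by either assumption.

## 5. Applications

### 5.1. Confidence sets

Let $T_m=(\hat\vartheta_m-\vartheta)/D_m$, where $D_m>0$ is a known rate or a self-normalizer computed from $m$ observations. Let $\hat L_n$ be obtained from $L_n$ by replacing $\vartheta$ with $\hat\vartheta_n$. Assume that $J$ is continuous, that $\hat\vartheta_n-\vartheta=O_P(\delta_n)$, and that $\delta_n/D_b\to0$ in probability.

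The usual argument now applies. For $\eta>0$, let $\Delta_n$ be the fraction of windows on which $|\hat\vartheta_n-\vartheta|>\eta D_b(\mathbf X_k)$. Then
$$L_n(x-\eta)-\Delta_n\le\hat L_n(x)\le L_n(x+\eta)+\Delta_n,$$
and, for every $M>0$,
$$E\Delta_n\le P(|\hat\vartheta_n-\vartheta|>M\delta_n)+P(M\delta_n>\eta D_b).$$
Thus $\Delta_n\to0$ in probability, and universal consistency gives $\sup_x|\hat L_n(x)-J(x)|\to0$ in probability. The set of $\vartheta$ with $\alpha/2\le\hat L_n(T_n)\le1-\alpha/2$ has asymptotic coverage $1-\alpha$.

### 5.2. Transformed series

A statistic of $Y_t=G(X_t)$ is a statistic of $X_t$. The sufficient conditions above therefore apply to $Y_t$ for every Borel function $G$, without assumptions on moments or Hermite rank.

They also apply to $Y_t=G(X_t,\eta_t)$, where $(\eta_t)$ is i.i.d. and independent of $(X_t)$, as in long-memory stochastic volatility models. Conditionally on $(\eta_t)$, Theorem 3.1 or 4.3 bounds the variance of $L_n(x)$. The conditional mean is an average of $N$ bounded, $b$-dependent terms, and so has variance $O(b/N)$.

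### 5.3. Two examples of failure

*Some spectral condition is needed.* Fix any $b_n\to\infty$ with $b_n/n\to0$. Let $X_t$ be Gaussian with
$$f=1+\sum_{i\ge1}2^{-i}|I_i|^{-1}\mathbf 1_{I_i},\qquad I_i=[-\pi/N,\pi/N]\ \text{ evaluated at }n=n_i.$$
Let $C_i$ bound the constant term plus the first $i-1$ summands. Choose $n_i$ inductively so that $b\le N$ and $2\pi C_i/b\le2^{-i}$. For $g=b^{-1}\sum_{t=1}^be^{it\omega}$ we have $\|g\|_f^2\le3\cdot2^{-i}$, and $|g|\ge2/\pi$ on $I_i$. By (2.3), $R_{n_i}\ge4/(3\pi^2)$. Thus no choice of window lengths works for all Gaussian processes with a spectral density.

*Some smoothness of the innovations is needed.* As in Andrews (1984), take a Bernoulli autoregression, say $\varepsilon_t=\pm1$ and $a_j=3^{-j}$ for $j\ge0$. Then $R_n\asymp b/N$, but $X_t$ determines all past innovations. Hence $T_b=M_b^{-1/2}\sum_{0\le j<M_b}\varepsilon_{b-j}$ is a statistic, and it is asymptotically normal if $M_b\to\infty$. Choose $M_{b_n}\ge n^4$. All subsample values then lie within $2/n$ of each other, and $L_n$ is inconsistent.

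## 6. Auxiliary results and proofs

For $u\in\ell^2(\mathbb Z)$, write $\langle u,\varepsilon\rangle=\sum_ju_j\varepsilon_j$.

In the Gaussian case, the first lemma is, apart from its constant, the linearized geometric Brascamp–Lieb inequality; cf. Carlen *et al.* (2004). The proof uses Hörmander's $L_2$ duality method, as in Cordero-Erausquin *et al.* (2004). Projecting a vector field onto a subspace is related to the transport argument of Ascolani *et al.* (2024).

**Lemma 6.1.** *Suppose that Assumption 1 holds. Let $E_0,\dots,E_{N-1}$ be finite-dimensional subspaces of $\ell^2(\mathbb Z)$, with orthogonal projections $P_k$, and put $\Lambda=\|\sum_kP_k\|$. If $\xi_k$ is a square integrable function of $\{\langle u,\varepsilon\rangle:u\in E_k\}$, then*
$$\operatorname{Var}\Big(\sum_k\xi_k\Big)\le\kappa\Lambda\sum_k\operatorname{Var}\xi_k.$$

**Proof.** By density, we may assume that $\xi_k$ is a smooth, compactly supported function of the variables $\langle u,\varepsilon\rangle$, with $u$ running through a basis of $E_k$. Truncate these basis vectors to the coordinates $|j|\le M$. As $M\to\infty$, the truncated $\xi_k$ converge in $L_2$ and the corresponding projections converge in norm. It therefore suffices to work on $\mathbb R^D$ with the density $e^{-U}$, where $U(x)=\sum_jV(x_j)$. This law satisfies the Poincaré inequality with the same constant $C_P$, and $\|\nabla^2U\|\le L$. We center the $\xi_k$. They are smooth and $\nabla\xi_k\in E_k$.

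For a smooth, compactly supported vector field $w$, put $\delta w=\nabla U\cdot w-\operatorname{div}w$. Integration by parts gives
$$E[h\,\delta w]=E[\nabla h\cdot w],\qquad E(\delta w)^2=E\Big[w\cdot(\nabla^2U)w+\sum_{i,j}\partial_iw_j\,\partial_jw_i\Big]. \tag{6.1}$$
The second identity follows from the first with $h=\delta w$, on using $\partial_i(\delta w)=(\nabla^2U\,w)_i+\delta(\partial_iw)$.

Let $\varphi\in C_c^\infty(\mathbb R^D)$ and $G=\delta\nabla\varphi$. We have $E|\nabla\varphi|^2=E[\varphi G]$ and $EG=0$. The Poincaré inequality and (6.1) thus yield
$$E|\nabla\varphi|^2\le C_PEG^2,\qquad E\|\nabla^2\varphi\|_{HS}^2\le EG^2+LE|\nabla\varphi|^2. \tag{6.2}$$
Put $G_k=\delta(P_k\nabla\varphi)$. Since $\nabla\xi_k\in E_k$,
$$E[\xi_kG]=E[\nabla\xi_k\cdot\nabla\varphi]=E[\nabla\xi_k\cdot P_k\nabla\varphi]=E[\xi_kG_k].$$
For a symmetric matrix $H$ we have $\operatorname{tr}(P_kH)^2=\|P_kHP_k\|_{HS}^2\le\operatorname{tr}(HP_kH)$. By (6.1) and (6.2),
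$$\sum_kEG_k^2\le\sum_kE\big[L|P_k\nabla\varphi|^2+\operatorname{tr}(\nabla^2\varphi\,P_k\nabla^2\varphi)\big]\le\Lambda E\big[L|\nabla\varphi|^2+\|\nabla^2\varphi\|_{HS}^2\big]\le\kappa\Lambda EG^2.$$
The Cauchy–Schwarz inequality gives
$$\Big(E\Big[G\sum_k\xi_k\Big]\Big)^2\le\kappa\Lambda\,EG^2\sum_kE\xi_k^2. \tag{6.3}$$

It remains to show that the functions $G$ are dense among centered elements of $L_2$. If $F\in L_2$ is orthogonal to all of them, then $\operatorname{div}(e^{-U}\nabla F)=0$ in the sense of distributions. By elliptic regularity, $F$ is smooth. For $\chi\in C_c^\infty$, integration by parts gives $E|\nabla(\chi F)|^2=E[F^2|\nabla\chi|^2]$. Take $\chi=\chi_0(\cdot/r)$, with $\chi_0=1$ near the origin, and let $r\to\infty$. It follows that $\nabla F=0$, so $F$ is constant. We may now let $G\to\sum_k\xi_k$ in (6.3). □

From now on, $u_t=(a_{t-j})_{j\in\mathbb Z}$, so that $X_t=\langle u_t,\varepsilon\rangle$, and $E_k$ is the span of $u_{k+1},\dots,u_{k+b}$.

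**Lemma 6.2.** *For these subspaces, $\Lambda\le14NR_n$.*

**Proof.** The number $\Lambda$ is the squared norm of the map $(v_k)\mapsto\sum_kv_k$ from $\bigoplus_kE_k$ to $\ell^2$. Under the spectral isometry, $v_k$ corresponds to $e^{ik\omega}g_k(\omega)$ with $g_k\in\mathcal P_b$. We must therefore prove
$$\int\Big|\sum_ke^{ik\omega}g_k(\omega)\Big|^2f(\omega)\,d\omega\le14NR_n\sum_k\|g_k\|_f^2. \tag{6.4}$$

We use the large sieve argument of Gallagher (1967). Let $S(\omega)=\sum_{k=0}^{N-1}c_ke^{ik\omega}$, and divide the circle into $N$ arcs $I$ of length $2\pi/N$. On each arc,
$$\sup_I|S|^2\le\frac N{2\pi}\int_I|S|^2+2\int_I|S||S'|.$$
Summing over the arcs and using Parseval's identity and (2.3), we obtain
$$\int|S|^2q_bf\le(1+4\pi)NR_n\sum_k|c_k|^2. \tag{6.5}$$

Now put $S(\omega,\lambda)=\sum_ke^{ik\omega}g_k(\lambda)$. For fixed $\omega$, this is an element of $\mathcal P_b$ in the variable $\lambda$. By the definition of $q_b$,
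$$|S(\omega,\omega)|^2\le q_b(\omega)\int|S(\omega,\lambda)|^2f(\lambda)\,d\lambda.$$
Multiply by $f(\omega)$, integrate, and apply (6.5) for each fixed $\lambda$. Since $1+4\pi<14$, this proves (6.4). □

**Proof of Theorem 3.1.** Combine Lemmas 6.1 and 6.2. For the last assertion, note that an indicator has variance at most $1/4$. □

**Lemma 6.3.** *There are real weights $w_1,\dots,w_b$ such that $W_k=\sum_tw_tX_{k+t}$ has variance one and its autocorrelation function $\rho$ satisfies*
$$\frac1{N^2}\sum_{k,l=0}^{N-1}\rho^2(k-l)\ge\frac1{4\pi^2}\min\Big(\frac1{10},\frac{3R_n}8\Big)^2.$$

**Proof.** Put $t=2\pi/N$. Let $\sigma$ be the maximum of $\int_I|g|^2f$ over arcs $I$ of length $t$ and over $g\in\mathcal P_b$ with $\|g\|_f=1$. We first show that
$$\sigma\ge\min(1/10,\,3R_n/8). \tag{6.6}$$
Suppose that $\sigma\le1/10$. Since $\sigma\ge1/N$, we have $N\ge10$. Fix an arc $I$ of length $t$ with center $\lambda$, and let $I^*$ be the concentric arc of length $5t$. The function $|e^{i\omega}-e^{i\lambda}|$ is at most $t/2$ on $I$ and at least $5t/\pi$ outside $I^*$.

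For $0\le j<b$, consider $g=(e^{i\omega}-e^{i\lambda})^jg_0$ with $g_0\in\mathcal P_{b-j}$. These functions form a subspace of $\mathcal P_b$ of codimension $j$, and
$$\int_I|g|^2f\le(t/2)^{2j}\sigma\|g_0\|_f^2,\qquad\|g\|_f^2\ge(5t/\pi)^{2j}(1-5\sigma)\|g_0\|_f^2.$$
Hence $\int_I|g|^2f\le2\sigma4^{-j}\|g\|_f^2$ on this subspace. By the Courant–Fischer theorem, the $(j+1)$th largest eigenvalue of the form $g\mapsto\int_I|g|^2f$ on $\mathcal P_b$ is at most $2\sigma4^{-j}$. The trace of this form is $\int_Iq_bf$, which is therefore at most $8\sigma/3$. This proves (6.6).

Take $g$ and $I$ attaining $\sigma$, and write $g=g_1+ig_2$, where $g_1$ and $g_2$ have real coefficients. As $f$ is even, $\|g_1\|_f^2+\|g_2\|_f^2=1$. Also $|g|^2\le2|g_1|^2+2|g_2|^2$. Hence one of the $g_i$, after normalization, has mass at least $\sigma/2$ on $I$. Let $w_t$ be its coefficients. The spectral measure $\nu$ of $(W_k)$ then gives mass at least $\sigma/4$ to an arc of length $\pi/N$. Since $|N^{-1}\sum_ke^{ikx}|\ge2/\pi$ for $|x|\le\pi/N$,
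$$\frac1{N^2}\sum_{k,l}\rho^2(k-l)=\iint\Big|\frac1N\sum_ke^{ik(\omega-\lambda)}\Big|^2\nu(d\omega)\,\nu(d\lambda)\ge\frac4{\pi^2}\Big(\frac\sigma4\Big)^2.\qquad\square$$

**Proof of Theorem 3.2.** At continuity points of $J$ we have $EL_n(x)=P(T_b(\mathbf X_0)\le x)\to J(x)$. Sufficiency thus follows from Theorem 3.1.

For necessity, suppose that $R_n\ge c$ along a subsequence. We may assume that $b_n$ is strictly increasing along it. Let $W_k=\langle v_k,\varepsilon\rangle$ be given by Lemma 6.3, and put $A=N^{-1}\sum_kv_kv_k^\top$. Then $\|A\|_{HS}^2=N^{-2}\sum_{k,l}\rho^2(k-l)$, and
$$\operatorname{Var}\Big(\frac1N\sum_kW_k^2\Big)=2\sum_{i\ne j}A_{ij}^2+\operatorname{Var}(\varepsilon_0^2)\sum_jA_{jj}^2\ge\min(2,\operatorname{Var}\varepsilon_0^2)\,\|A\|_{HS}^2\ge c'>0. \tag{6.7}$$

The distribution function $F_b$ of $W_0$ is continuous and strictly increasing, because the innovations have a positive density. For the values $b=b_n$ in the subsequence, define $T_b(\mathbf X_0)=F_b(W_0)$. For all other $m$, let $T_m$ be the probability integral transform of $X_1$. Every $T_m$ is then uniform on $[0,1]$.

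If subsampling were consistent for this statistic, monotonicity would give $\sup_{x\in[0,1]}|L_n(x)-x|\to0$ in probability. Equivalently, the empirical distribution function $\hat F$ of $W_0,\dots,W_{N-1}$ would satisfy $\|\hat F-F_b\|_\infty\to0$ in probability. The function $\psi_M(w)=\min(w^2,M)$ has total variation $2M$, so
$$\Big|\frac1N\sum_k\psi_M(W_k)-E\psi_M(W_0)\Big|\le2M\|\hat F-F_b\|_\infty\to0$$
in $L_2$. By Rosenthal's inequality, $EW_0^6\le C$. Hence $E(W_0^2-\psi_M(W_0))^2\le C/M$, uniformly in $n$. Letting first $n$ and then $M$ tend to infinity, we find $\operatorname{Var}(N^{-1}\sum_kW_k^2)\to0$. This contradicts (6.7). □

**Proof of Theorem 4.1.** We first show that
$$q_b(\omega)\le C/\mu(\omega,1/b). \tag{6.8}$$
This estimate is due to Mastroianni and Totik (2000); we include a short proof. Put $m(\omega)=\mu(\omega,1/b)$. By the doubling property, there is $s>0$ such that
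$$m(\lambda)\le C(1+b|\omega-\lambda|)^s\,m(\omega)\qquad\text{for all real }\omega,\lambda. \tag{6.9}$$
Let $g\in\mathcal P_b$, and let $\lambda_0$ maximize $|g|^2m$. Then $|g(\omega)|\le C|g(\lambda_0)|(1+b|\omega-\lambda_0|)^{s/2}$.

Choose a Schwartz function $K$ whose Fourier transform equals one on $[-1,1]$. Then
$$g(\omega)=\int_{\mathbb R}K(x)g(\omega-x/b)\,dx,\qquad g'(\omega)=b\int_{\mathbb R}K'(x)g(\omega-x/b)\,dx.$$
It follows that $|g'(\omega)|\le Cb|g(\lambda_0)|$ for $|\omega-\lambda_0|\le1/b$. Hence $|g|\ge|g(\lambda_0)|/2$ on $|\omega-\lambda_0|\le c/b$, for some $c\in(0,1]$. Using the doubling property again,
$$\|g\|_f^2\ge\tfrac14|g(\lambda_0)|^2\mu(\lambda_0,c/b)\ge c'|g(\lambda_0)|^2m(\lambda_0)\ge c'|g(\omega)|^2m(\omega)$$
for all $\omega$. This is (6.8). Together with (2.3) and (6.9), it gives the first inequality in (4.1).

Next, $\mu(\lambda,t)\le\mu(\lambda+2t,3t)\le C\mu(\lambda+2t,t)$. Therefore
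$$\mu(\lambda,3t)\ge\mu(\lambda,t)+\mu(\lambda+2t,t)\ge(1+C^{-1})\mu(\lambda,t).$$
Iteration gives the second inequality when $\pi/N\le1/b$. Otherwise $b/N\ge1/\pi$, and the ratio in (4.1) is bounded by the doubling property. The last assertion follows from Theorem 3.2 and $R_n\ge b/N$. □

**Proof of Corollary 4.2.** Put $\psi_i(x)=x^{-2d_i}\ell_i(1/x)$. Uniformly in $\lambda$ and $0<t\le1$,
$$\mu(\lambda,t)\asymp t\prod_{i=1}^r\psi_i(|\lambda-\lambda_i|+t).$$
For a factor with $|\lambda-\lambda_i|\ge2t$, this follows from the uniform convergence theorem for regularly varying functions. For the other factors it follows from Karamata's theorem, since $-2d_i>-1$; see Bingham *et al.* (1987), Chapter 1. For $t\ge1$, we have $\mu(\lambda,t)\asymp t$. Thus $f$ is doubling.

Now let the $\ell_i$ be constant and $t\le t'\le1$. At any $\lambda$, all factors except possibly the one with the nearest $\lambda_i$ are of order one. Writing $x=|\lambda-\lambda_i|$ for that index, we get
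$$\frac{\mu(\lambda,t)}{\mu(\lambda,t')}\le C\frac t{t'}\Big(\frac{x+t'}{x+t}\Big)^{2d_i}\le C\Big(\frac t{t'}\Big)^{1-2\max(0,d_i)}.\qquad\square$$

**Proof of Theorem 4.3.** We absorb the influence of the remote past into a shift of the recent innovations. Arguments of this kind are used to prove mixing of short-memory linear processes; cf. Pham and Tran (1985). Here the size of the shift is controlled by a local periodogram divided by the global spectral density.

Let $m\ge b$ and write $\mathbf X_m=Y+S$, where $Y=B(\varepsilon_1,\dots,\varepsilon_{m+b})^\top$ for a deterministic matrix $B$, and
$$S=\sum_{j\ge0}v_j\varepsilon_{-j},\qquad v_j=(a_{m+j+1},\dots,a_{m+j+b})^\top.$$
Let $\Sigma=\Sigma_Y+\Sigma_S$ be the corresponding decomposition of the covariance matrix. Put
$$\tau^2=E[S^\top\Sigma^{-1}S]=\sum_{j\ge0}v_j^\top\Sigma^{-1}v_j.$$
For $v\in\mathbb R^b$, let $\hat v(\lambda)=\sum_tv_te^{it\lambda}$. Parseval's identity and the Cauchy–Schwarz inequality give
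$$v^\top\Sigma^{-1}v=\sup_{z\ne0}\frac{(z^\top v)^2}{\|\hat z\|_f^2}\le\frac1{4\pi^2}\int\frac{|\hat v(\lambda)|^2}{f(\lambda)}\,d\lambda.$$
By summation by parts and Assumption 2(ii),
$$|\hat v_j(\lambda)|\le C(m+j)^{d-1}\ell(m+j)\min(b,|\lambda|^{-1}),\qquad|\lambda|\le\pi.$$
Since $|2d|<1$, Karamata's theorem and Potter's bounds yield
$$\tau^2\le C\,m^{2d-1}\ell^2(m)\,\frac{b^{1-2d}}{\ell^2(b)}\le C'\Big(\frac bm\Big)^{2\gamma},\qquad\gamma=\frac{1-2d}4. \tag{6.10}$$

Suppose that $\tau^2\le1/2$. The matrix $\Sigma^{-1/2}\Sigma_S\Sigma^{-1/2}$ is non-negative definite with trace $\tau^2$, so $\Sigma_Y\ge\Sigma/2$. For $s\in\mathbb R^b$, the vector $u=B^\top\Sigma_Y^{-1}s$ satisfies
$$Bu=s,\qquad|u|^2=s^\top\Sigma_Y^{-1}s\le2s^\top\Sigma^{-1}s.$$
Let $\mathbf p$ be the joint density of $\varepsilon_1,\dots,\varepsilon_{m+b}$. The scores $(p'/p)(\varepsilon_j)$ are independent and centered, with variance $\mathcal I$. Hence
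$$\int|\mathbf p(x-u)-\mathbf p(x)|\,dx\le\int|u\cdot\nabla\mathbf p(x)|\,dx\le\sqrt{\mathcal I}\,|u|.$$
For every $h$ with values in $[0,1]$, it follows that $|Eh(Y+s)-Eh(Y)|\le(2\mathcal I\,s^\top\Sigma^{-1}s)^{1/2}$.

The vector $Y$ is independent of $\mathcal F_0=\sigma(\varepsilon_j:j\le0)$, and $S$ is $\mathcal F_0$-measurable. Thus
$$E\big|E[h(\mathbf X_m)\mid\mathcal F_0]-Eh(Y)\big|\le\sqrt{2\mathcal I}\,\tau.$$
The window $(X_{1-b},\dots,X_0)$ is $\mathcal F_0$-measurable. By stationarity and (6.10), for $k\ne l$,
$$|\operatorname{Cov}(h_k(\mathbf X_k),h_l(\mathbf X_l))|\le C\min\{1,(b/|k-l|)^\gamma\}.$$
In the cases left aside, namely $|k-l|<2b$ or $\tau^2>1/2$, the right-hand side is bounded below, so the inequality holds after enlarging $C$. Summing over $k$ and $l$, and using $0<\gamma<1$, we obtain the variance bound. Consistency follows as in the proof of Theorem 3.2. □
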